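\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\uc}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\QB}{\mathcal{QB}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\Leb}{\mathrm{Leb}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}


\title[Minima of length functions]{Minima of length functions on spaces of Blaschke products}
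\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kerckhoff, the total length of a filling system of
closed geodesics has a unique minimum on Teichm\"uller space.
McMullen asked whether the same is true for binding collections of cycles
on the space of expanding Blaschke products of degree $d$, the length of
a cycle being the logarithm of its multiplier. We prove that the minimum
always exists, but that it need not be unique if $d\ge 5$ is odd.
In every degree $d\ge 3$, the length of one binding cycle can have
arbitrarily many local minima. We also show that, for $d\ge 3$, very short
cycles of quasi-Blaschke products need not be simple, which answers
another question of McMullen.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A \emph{Blaschke product} of degree $d$ is a proper holomorphic
self-map of degree $d$ of the unit disk $\disk$. For $d\ge 2$, let $\B_d$ be
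the space of those Blaschke products that fix $0$ and $1$. Every $f\in\B_d$
is expanding on the unit circle $\uc$, where it is canonically
conjugate to the map $\si_d(t)=dt$ of $\R/\Z$. Hence a cycle $C$ of $\si_d$
determines a cycle of $f$. The logarithm of its multiplier is
called the \emph{length} of $C$ and is denoted by $L(C,f)$. In the dictionary
between rational maps and Kleinian groups, $\B_d$ corresponds to
Teichm\"uller space, and $L(C,\cdot)$ corresponds to the length of a closed geodesic.

\subsection{Lengths of geodesics and lengths of cycles}
Suppose that finitely many closed curves fill a closed surface. Kerckhoff \cite{ker83}
proved that their total length attains its minimum at exactly one
point of Teichm\"uller space. If a finite group of mapping classes preserves the system of
curves, then it must fix this point; this is how the
Nielsen realization problem was solved. The reason for uniqueness is convexity. Length
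functions are convex along earthquake paths \cite{ker83} and
along Weil--Petersson geodesics \cite{wol87}.

McMullen \cite{mcm10} developed a parallel theory for $\B_d$. A cycle is
\emph{simple} if $\si_d$ preserves its circular order. Filling systems are
replaced by \emph{binding} collections of cycles, see
Definition~\ref{d:bind}. McMullen proved that the maps on which a binding collection
has bounded length form a bounded set in the moduli space of rational maps,
and that cycles of length less than $\log 2$ are simple. The
introduction of \cite{mcm10} ends with several questions, two of which are
the subject of this paper.

\begin{enumerate}
\item[(A)] Does the total length of a binding collection attain its
minimum at a unique point of $\B_d$?
\item[(B)] Is there $\eps_d>0$ such that every cycle of length less than
$\eps_d$ of a quasi-Blaschke product of degree $d$ is simple?
\end{enumerate}

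Here a \emph{quasi-Blaschke product} is a rational map with attracting fixed
points $0$ and $\infty$ whose Julia set is a Jordan curve. Question (B) is
modeled on Otal's theorem that short geodesics of quasi-Fuchsian manifolds
are unknotted \cite{ota95}.

\subsection{Minima of length functions}
Question (A) has two parts, existence and uniqueness. Existence does not
follow from McMullen's compactness theorem, since a sequence that is bounded in moduli space
may leave $\B_d$ by converging to a parabolic map. It turns out that existence
holds and uniqueness fails.

\begin{thmM}\
\begin{enumerate}
\item For every $d\ge 2$, the total length of any binding collection of cycles
attains its minimum on $\B_d$.
\item For every odd $d\ge 5$, there is a binding cycle whose length attains
its minimum on $\B_d$ at more than one point.
\item For every $d\ge 3$ and every $r\ge 1$, there is a binding cycle whose length
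has at least $r$ points of local minimum in $\B_d$, lying in distinct
compact components of one sublevel set.
\end{enumerate}
\end{thmM}

The cycle in (2) is invariant under $t\mapsto t+\frac12$, and the
corresponding involution of $\B_d$ fixes none of its points of minimum. This
is exactly the situation that Kerckhoff's theorem excludes for surfaces.
The proof of (3) also shows that no analog of the convexity theorems is
possible, whatever metric or class of paths is used.

\begin{cor}\label{c:convex}
For every $d\ge 3$, there are two points of $\B_d$ such that, along any
parameterized path joining them, the length of some simple cycle is not
convex.
\end{cor}

Question (B) has a negative answer too.

\begin{thm}\label{t:short}
For every $d\ge 3$, there is a non-simple cycle whose length takes
arbitrarily small values on quasi-Blaschke products of degree $d$.
These maps can be chosen to be polynomials.
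\end{thm}

We do not decide uniqueness of the global minimum for $d=3$ or for even
$d$, nor question (B) for $d=2$. McMullen's question whether the length of
a simple cycle is free of critical points is not considered here.

\subsection{Previous work}
The Weil--Petersson metric on $\B_d$ was introduced by McMullen
\cite{mcm08} and studied by Ivrii \cite{ivr15} and by He, Lee and Park
\cite{hlp25}. Degenerations in $\B_d$ were investigated by McMullen
\cite{mcm09} and by Luo \cite{luo21}, who also proved a double limit theorem
for a class of degenerations of quasi-Blaschke products. We are not aware of any
published answer to (A) or (B).

Several of our tools are known. Proposition~\ref{p:compact} is a version of
McMullen's compactness theorem \cite[Section 7]{mcm10} for Blaschke products
that need not have a fixed point in $\disk$. Expressing the
derivative of a multiplier through a quadratic differential and its
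push-forward is an idea of Epstein \cite{eps99} and Levin \cite{lev11}.
Positivity of the Pick kernel is a classical source of inequalities for
boundary derivatives, see \cite{cp82, sar98}. Realizations of a given
permutation by cycles of $\si_d$ were studied by Petersen and Zakeri \cite{pz20};
Lemma~\ref{l:marking} is a simple statement of this kind. Finally, the
parabolic polynomials behind Theorem~\ref{t:short} are known from
the work of Faught \cite{fau92}, Milnor \cite{mil09} and Roesch \cite{roe07}.
What we add there is the conclusion about short cycles.

\subsection{Overview of the method}
To prove existence, we minimize over \emph{all} Blaschke products having an
invariant set with the given combinatorics. A point of minimum carries a
nonnegative quadratic differential that is invariant under push-forward. Such
a differential cannot exist if the Denjoy--Wolff point is on the circle.

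To construct several minima, we first give a large weight $N$ to a set of
three or four points, whose length is nearly minimal only near the map
$z^2$ or $z^3$, respectively. This forces the remaining zeros of $f$ to approach
the circle, but leaves some freedom in where they do so. We then add a few cycles of
weight one. Each point of these cycles at which $f$ differs substantially
from the limit map costs about $\log N$. Thus, to the leading order, we have
to count such points, which is a finite combinatorial problem. In our main
example, a symmetric map has at least two of them, whereas
some non-symmetric map has only one. At the end, the weighted collection is
replaced by one long binding cycle.

\subsection{Organization of the paper}
Section~\ref{s:basic} contains definitions and general facts about length
functions. Existence of minima is proved in Section~\ref{s:exist}. In
Section~\ref{s:near}, we estimate lengths near $z^2$ and $z^3$ from below and
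from above. These estimates are applied in Section~\ref{s:many} to complete the
proof of the Main Theorem. Section~\ref{s:short} deals with
Theorem~\ref{t:short} and is independent of the other sections.

\section{Length functions and their properties}\label{s:basic}

Here we fix the notation and collect the lemmas that allow us to pass between
cycles and invariant measures. We write $\si=\si_d$ and
$\ee(x)=\exp(2\pi ix)$.

\subsection{Basic definitions}
A map $f\in\B_d$ is determined by its zeros $0,a_1,\dots,a_{d-1}$. A closed
subset of $\B_d$ is compact if and only if these zeros stay in a compact
subset of $\disk$. Let $F:\R\to\R$ be the lift of $f|_\uc$ with $F(0)=0$. Then
\begin{equation}\label{e:der}
F'(x)=|f'(z)|=1+\sum_{j=1}^{d-1}\frac{1-|a_j|^2}{|z-a_j|^2}>1,\qquad z=\ee(x).
\end{equation}
The \emph{marking} $h=h_f$ is the increasing homeomorphism of $\R$ defined by
$h(t)=\lim F^{-n}(d^nt)$. It depends continuously on $(f,t)$ and satisfies
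\[
h(0)=0,\qquad h(t+1)=h(t)+1,\qquad F(h(t))=h(dt).
\]
In \cite{mcm10}, the maps are normalized to have the form
$z\prod(z-a_j)/(1-\ol a_jz)$. Conjugation by the rotation that takes the marked
fixed point to $1$ identifies that space with ours.

By an \emph{invariant set}, we mean a finite union $K\subset\R/\Z$ of cycles
of $\si$. For an invariant set $K$ and an invariant probability measure $\mu$, put
\[
L(K,f)=\sum_{t\in K}\log F'(h_f(t)),\qquad
\chi_\mu(f)=\int\log F'(h_f(t))\,d\mu(t).
\]
If $\mu_K$ is the uniform probability measure on $K$, then
$L(K,\cdot)=|K|\,\chi_{\mu_K}$. If $\mu_n\to\mu$ weakly, then
$\chi_{\mu_n}\to\chi_\mu$ uniformly on compact subsets of $\B_d$.

Let $c$ be a fixed point of $\si$, and let $\zeta=\ee(h_f(c))$. The map
$f^c(z)=f(\zeta z)/\zeta$ belongs to $\B_d$, and
\begin{equation}\label{e:rot}
h_{f^c}(t)=h_f(t+c)-h_f(c),\qquad L(K,f^c)=L(K+c,f).
\end{equation}
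For odd $d$, we say that $f$ is \emph{symmetric} if $f^c=f$ for $c=\frac12$.
Symmetric maps form a closed set $\Sym\subset\B_d$. By \eqref{e:rot},
\begin{equation}\label{e:sym}
h_f(t+\tfrac12)=h_f(t)+\tfrac12\quad\text{and}\quad F'(x+\tfrac12)=F'(x)
\qquad\text{for } f\in\Sym .
\end{equation}

\begin{dfn}[Binding collections \cite{mcm10}]\label{d:bind}
The \emph{degree} of an invariant set $K$ is the least degree of an
orientation preserving covering of the circle that extends $\si|_K$. Subsets of the circle are
\emph{unlinked} if their convex hulls are disjoint. The set $K$ is
\emph{renormalizable} if it has a nontrivial partition into pairwise
unlinked blocks such that $\si$ maps every block into a block. A collection of cycles is
\emph{binding} if its union has degree $d$ and is not renormalizable.
\end{dfn}

We regard as trivial only the partition into points and the partition with
one block. Since $\si|_K$ is a bijection, it permutes the blocks of any
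partition as above. The degree of $K$ is the sum, over all pairs of consecutive points
$t<t'$ of $K$, of the fractional parts of $d(t'-t)$, provided that $|K|\ge 2$. Therefore, $K$ has
degree $d$ if and only if all its complementary arcs are shorter than
$1/d$. In particular, a binding set has at least three points. It contains
no fixed point $t$, as otherwise we could partition it into $\{t\}$ and $K\sm\{t\}$.

\subsection{The Pick kernel}
For any Blaschke product $f$ of degree $d$, there is a continuous map
$\ph:\ol\disk\to\C^d$ such that
\begin{equation}\label{e:pick}
k(z,w):=\frac{1-f(z)\ol{f(w)}}{1-z\ol w}=\langle\ph(z),\ph(w)\rangle .
\end{equation}
Indeed, this is clear in degree one, and
$k_{f_1f_2}(z,w)=k_{f_1}(z,w)+f_1(z)k_{f_2}(z,w)\ol{f_1(w)}$.
On the circle, $k(z,z)=|f'(z)|$. By the Cauchy--Schwarz inequality, for
distinct $z,w\in\uc$,
\[
g(z,w):=\frac{|f(z)-f(w)|}{|z-w|\sqrt{|f'(z)f'(w)|}}\le 1 .
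\]
The quantity $g$ is invariant under conjugation by automorphisms of $\disk$. If $f$
permutes distinct points $z_1,\dots,z_n\in\uc$, and $L=\sum\log|f'(z_j)|$, then
\begin{equation}\label{e:prod}
\prod_{i\ne j}g(z_i,z_j)=\exp\bigl(-(n-1)L\bigr),
\end{equation}
the product being taken over ordered pairs.

\subsection{Measures and binding cycles}
For a measure $\mu$, let $\gamma(\mu)$ be the infimum of the $\mu$-measures of
closed arcs of length $d^{-3}$. If $\mu$ has full support and
$\mu_n\to\mu$, then $\liminf\gamma(\mu_n)>0$.

\begin{lem}\label{l:proper}
Suppose that $f\in\B_d$ is symmetric, or that $F'\ge\frac32$ everywhere. Then
$\chi_\mu(f)\ge-\gamma(\mu)\log(1-|a|^2)$ for every zero $a$ of $f$.
\end{lem}

\begin{proof}
Set $B(z)=(z-a)/(1-\ol az)$. On the circle, we have
$|f'|\ge|B'|=|1+\ol aB|^2/(1-|a|^2)$. Hence there is an arc, mapped by $B$ onto
a half-circle, on which $|f'|\ge1/(1-|a|^2)$. Write this arc as
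$\ee(h([t,t']))$. Then $h(dt')-h(dt)\ge\frac12$. If $f$ is symmetric, then
$dt'-dt\ge\frac12$ by \eqref{e:sym}. If $F'\ge\frac32$, then
$h(d^3t')-h(d^3t)>1$. In both cases $t'-t\ge d^{-3}$. It remains to recall that
$\log F'>0$ everywhere.
\end{proof}

\begin{lem}\label{l:approx}
Let $\mu$ be an invariant probability measure of full support. There are binding cycles $C_n$
with $\mu_{C_n}\to\mu$. If $d$ is odd and $\mu$ is invariant under
$t\mapsto t+\frac12$, then they can be chosen so that $C_n+\frac12=C_n$.
\end{lem}

\begin{proof}
Every invariant measure of the full shift, and hence of $\si$, has a generic point
\cite{sig74}. Let $t_*$ be a generic point for $\mu$. Set $c=0$ for the first
claim, and $c=\frac12$ for the second. For a large prime $p$, choose $t$ with
$\si^p(t)=t+c$ and $|t-t_*|\le1/(d^p-1)$. Then $\si^j(t)$ is within
$2d^{j-p}$ of $\si^j(t_*)$. Thus the first $p$ points of the orbit of $t$ become
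equidistributed with respect to $\mu$ as $p\to\infty$. The next $p$ points are
obtained from them by adding $c$. So the cycle $C$ of $t$ satisfies $C+c=C$ and
$\mu_C\to\mu$. Since $\mu$ has full support, the length $\delta$ of the longest
complementary arc of $C$ tends to $0$. Hence, for large $p$, the cycle $C$ has degree $d$. Its period
is $p$ if $c=0$, and $2p$ if $c=\frac12$.

The blocks of an invariant partition of $C$ are the orbits of some iterate of
$\si$. If $c=0$, there is no nontrivial partition. If $c=\frac12$, there are two.
One consists of diameters, and these are linked. The other one has two blocks,
$X$ and $\si(X)=X+\frac12$. If they are unlinked, then $X$ consists of $p$ consecutive points of $C$.
Hence $X$ is $\delta$-dense in an arc $I$ of length at least $\frac12-\delta$ that is
disjoint from $\si(X)$. However, $\si(I)$ is the entire circle as $d\ge3$, so
$\si(X)$ is $d\delta$-dense in the circle. For small $\delta$, this is a contradiction.
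\end{proof}

\section{Existence of minima}\label{s:exist}

In this section, we prove part (1) of the Main Theorem. Fix a binding set $K$.
We will only use that $K$ has degree $d$, contains no fixed points, and has no
nontrivial invariant partition into blocks of consecutive points.

\begin{dfn}
A \emph{realization} of $K$ is a pair $(f,x)$, where $f$ is any Blaschke
product of degree $d$, and $t\mapsto x_t$ is an injection $K\to\uc$ that
preserves the circular order and satisfies $f(x_t)=x_{\si(t)}$. Its \emph{length} is
$\sum_{t\in K}\log|f'(x_t)|$.
\end{dfn}

Every $f\in\B_d$ gives a realization of length $L(K,f)$. The length is invariant
under conjugation by automorphisms of $\disk$, and it is nonnegative by \eqref{e:prod}.

\subsection{Compactness}

\begin{prop}\label{p:compact}
There is a realization of minimal length.
\end{prop}

\begin{proof}
Take a minimizing sequence of realizations; we suppress its index. By
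\eqref{e:prod}, all numbers $g(x_s,x_t)$ are bounded away from zero. For
distinct $a,a',b,b'\in K$, set
\[
[a,a';b,b']=\frac{|x_a-x_{a'}|\,|x_b-x_{b'}|}{|x_a-x_b|\,|x_{a'}-x_{b'}|}.
\]
When $\si$ is applied to all four points, this cross-ratio is multiplied by
\[
\frac{g(x_a,x_{a'})\,g(x_b,x_{b'})}{g(x_a,x_b)\,g(x_{a'},x_{b'})},
\]
which is bounded above and away from zero.

Normalize the realizations so that three of the points $x_t$ are constant,
and pass to a subsequence along which all $x_t$ converge. Call $A\subset K$
\emph{tight} if $2\le|A|\le|K|-2$ and $[a,a';b,b']\to0$ whenever
$a,a'\in A$ and $b,b'\notin A$. Complements and $\si$-images of tight sets are
tight. A tight set consists of consecutive points of $K$, because
$[a,a';b,b']\ge1$ if the chords $x_ax_{a'}$ and $x_bx_{b'}$ cross (Ptolemy's
theorem). If $A$ and $A'$ are tight, then one of the sets $A\cap A'$,
$A\sm A'$, $A'\sm A$, $K\sm(A\cup A')$ is empty. Indeed, for points $p,q,r,s$
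in these four sets, both $[p,q;r,s]$ and its reciprocal $[p,r;q,s]$ would tend
to zero. Hence two tight sets of cardinality at most $|K|/2$ are nested or disjoint.

Suppose that two of the points $x_t$ have the same limit. Then all $t$ with this
limit form a tight set. So there are tight sets of cardinality at most $|K|/2$. The maximal ones among them,
together with the remaining single points, form a
nontrivial invariant partition of $K$ into blocks of consecutive points. This is impossible, so the
limits of the points $x_t$ are distinct.

Now the bounds on $g$ show that all products $|f'(x_s)f'(x_t)|$ with $s\ne t$
are bounded above and away from zero. As $|K|\ge3$, every $|f'(x_t)|$ is bounded by
some constant $M$. By \eqref{e:pick}, for $z\in\disk$,
\[
\frac{|x_{\si(t)}-f(z)|^2}{|x_t-z|^2}\le M\,\frac{1-|f(z)|^2}{1-|z|^2}.
\]
Along a subsequence, the maps $f$ converge locally uniformly in $\disk$ to a
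Blaschke product of degree $d'\le d$, possibly a unimodular constant. The
inequality passes to the limit. Letting $z\to x_t$ radially, we see that the limit
map takes the limit of $x_t$ to the limit of $x_{\si(t)}$. Since $K$ has degree
$d$, we have $d'=d$. Thus no zeros escape to the circle, and the convergence is
uniform in a neighborhood of $\ol\disk$. The limit is the desired realization.
\end{proof}

\subsection{The Denjoy--Wolff point of a minimal realization}

\begin{prop}\label{p:dw}
If $(f,x)$ is a realization of minimal length, then $f$ has a fixed point in $\disk$.
\end{prop}

\begin{proof}
Otherwise $f$ has a fixed point on $\uc$ with derivative at most $1$, by the
Denjoy--Wolff theorem. It is not one of the points $x_t$, since $K$ has no
fixed points. Pass to the upper half-plane and put this point at infinity.
Then all $x_t$ are finite real numbers, and
\[
f(z)=\lambda z+\beta+\sum_{j=1}^{d-1}\frac{\alpha_j}{b_j-z},\qquad
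\lambda\ge1,\quad\alpha_j>0,\quad \beta,b_j\in\R .
\]
In particular, $f'>1$ on $\R$, and the cycles in $X=\{x_t\}$ are repelling.
Real rational maps of degree $d$ close to $f$ preserve the half-plane, and
these cycles persist for them. Hence the derivative $\dot L$ of the length
vanishes for every real infinitesimal variation $\dot f$ of $f$.

As the multipliers differ from $1$, there are unique real numbers $c_t$ with
\[
c_t=f'(x_t)\,c_{\si(t)}+f''(x_t)/f'(x_t).
\]
Set $\xi=\dot f/f'$. Using $\dot x_{\si(t)}=\dot f(x_t)+f'(x_t)\dot x_t$ and
summing over $K$, we obtain
\begin{equation}\label{e:var}
\dot L=\sum_t\frac{\dot f'(x_t)+f''(x_t)\dot x_t}{f'(x_t)}
=\sum_t\bigl(\xi'(x_t)+c_t\,\xi(x_t)\bigr).
\end{equation}
Consider the rational function
\[
Q(z)=\sum_t\left(\frac1{(z-x_t)^2}+\frac{c_t}{z-x_t}\right).
\]
The right-hand side of \eqref{e:var} is the sum of the residues of $Q\xi$ at
the points of $X$. Precomposition with M\"obius maps gives the variations $\xi=1,z,z^2$.
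Therefore, $Q(z)=O(z^{-4})$ at infinity.

Next, for $y\in\R\sm X$, take
\[
\dot f(z)=\frac1{y-f(z)}-f'(z)\sum_{f(a)=y}\frac1{f'(a)^2(a-z)} .
\]
The poles at the points $a$ cancel. So $\dot f$ is a real polynomial of degree at
most $2d$ divided by $\prod(b_j-z)^2$, which means that it is a variation of $f$
among rational maps of degree $d$. By the definition of $c_t$, the first term of
$\dot f$ contributes $Q(y)$ to \eqref{e:var}. The second term contributes
$-\sum Q(a)/f'(a)^2$. Thus
\begin{equation}\label{e:inv}
Q(y)=\sum_{f(a)=y}\frac{Q(a)}{f'(a)^2}.
\end{equation}

We claim that $Q\ge0$ on $\R\sm X$. The residue theorem gives
$\sum_{f(a)=y}1/f'(a)=1/\lambda\le1$, hence $\sum_{f(a)=y}1/f'(a)^2<1$. The function $Q$
tends to $+\infty$ at $X$ and to $0$ at infinity. If it had negative values, it
would attain a negative minimum at some point $y$, contradicting \eqref{e:inv}.

Let $\kappa=\lim_{y\to\infty}y^4Q(y)\ge0$. As $y\to+\infty$, one preimage $a$ of
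$y$ satisfies $a\sim y/\lambda$ and $f'(a)\to\lambda$. The other ones tend to the
points $b_j\notin X$, with $f'(a)\sim y^2/\alpha_j$. Multiplying
\eqref{e:inv} by $y^4$ and passing to the limit, we get
\[
\kappa=\lambda^2\kappa+\sum_j\alpha_j^2\,Q(b_j).
\]
Since $\lambda\ge1$, it follows that $Q(b_1)=0$. By \eqref{e:inv} and
the inequality $Q\ge 0$, the function $Q$ vanishes at all iterated preimages of $b_1$. There are infinitely many of them,
while $Q$ is a nonzero rational function, a contradiction.
\end{proof}

It remains to check that the minimal realization has the right marking.

\begin{lem}\label{l:marking}
If $(f,x)$ is a realization of $K$ and $f$ has a fixed point in $\disk$, then its length
equals $L(K,\tilde f)$ for some $\tilde f\in\B_d$.
\end{lem}

\begin{proof}
After a conjugation, $f\in\B_d$. Then $x_t=\ee(h_f(\iota(t)))$, where
$\iota:K\to\R/\Z$ preserves the circular order and commutes with $\si$. The
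invariant set $\iota(K)$ has degree $d$ too. Lift $\iota$ to an increasing
function on $K+\Z$ that commutes with the translation by $1$. The number
$j(t)=\iota(dt)-d\iota(t)$ is an integer. If $t<t'$ are consecutive, then both
$\iota(dt')-\iota(dt)$ and $d\iota(t')-d\iota(t)$ lie in $(0,1)$, because the
complementary arcs of $K$ and of $\iota(K)$ are shorter than $1/d$. Hence $j$ is constant. Put
$c=-j/(d-1)$. The bounded function $\iota(t)-t-c$ is multiplied by $d$ when $t$
is replaced with $dt$, so it vanishes. Thus $\iota(K)=K+c$, and we can take
$\tilde f=f^c$ by \eqref{e:rot}.
\end{proof}

Propositions~\ref{p:compact} and~\ref{p:dw} together with Lemma~\ref{l:marking}
prove part (1) of the Main Theorem.

\section{Lengths near a map of lower degree}\label{s:near}

We now introduce the set that will carry a large weight. There are two cases,
which are treated together. In the first case, $\ell=2$, $d\ge3$, and
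\[
(\kappa_0,\kappa_1,\kappa_2)=\Bigl(0,\ \frac1{d+1},\ \frac d{d+1}\Bigr).
\]
In the second case, $\ell=3$, the degree $d\ge5$ is odd, and
\[
(\kappa_0,\kappa_1,\kappa_2,\kappa_3)=\Bigl(0,\ s,\ \frac12,\ s+\frac12\Bigr),
\qquad s=\frac1{2(d-1)} .
\]
In both cases $\si(\kappa_j)=\kappa_{-j}$, with indices modulo $\ell+1$. Thus
$\si$ reverses the circular order on $K_\ell=\{\kappa_j\}$, just as $z^\ell$
does on the roots of unity of order $\ell+1$. Define the \emph{excess}
\[
\eta(f)=L(K_\ell,f)-(\ell+1)\log\ell .
\]

\subsection{The lower estimate}

\begin{prop}\label{p:lower}
We have $\eta\ge0$ on $\B_d$. Let $f_N\in\B_d$ be a sequence with
$\eta(f_N)\to0$, with lifts $F_N$ and markings $h_N$. Then:
\begin{enumerate}
\item $h_N(\kappa_j)\to j/(\ell+1)$ for $j=0,\dots,\ell$;
\item $F_N'\ge\frac32$ everywhere for all large $N$;
\item if $t$ is such that $\eta(f_N)\,F_N'(h_N(t))\to0$, then
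$h_N(dt)-\ell h_N(t)\to0$ modulo $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $n=\ell+1$ and $\omega=\ee(1/n)$. Consider any Blaschke product $f$ and
points $z_j=\ee(x_j)$, with $0=x_0<\dots<x_\ell<1$, such that $f(z_j)=z_{-j}$.
Write $\sum\log|f'(z_j)|=n\log\ell+\eta$ and $g_{ij}=g(z_i,z_j)$. Put $y_0=0$ and
$y_j=x_{n-j}-1$ for $j\ge1$. Then $f(z_j)=\ee(y_j)$ and $0=y_0>\dots>y_\ell>-1$.
With $\ph$ as in \eqref{e:pick}, define unit vectors
\[
v_j=\ee\Bigl(\frac{x_j-y_j}2\Bigr)\frac{\ph(z_j)}{\sqrt{|f'(z_j)|}} .
\]
For $i\ne j$, we have
\[
\langle v_i,v_j\rangle=\frac{\sin\pi(y_i-y_j)}{\sin\pi(x_i-x_j)\sqrt{|f'(z_i)f'(z_j)|}}=-g_{ij}.
\]
By \eqref{e:prod}, the geometric mean of the numbers $g_{ij}$ equals
$\exp(-\eta/n)/\ell$. Their arithmetic mean is no smaller. Hence
\begin{equation}\label{e:gram}
0\le\Bigl\|\sum_jv_j\Bigr\|^2=n-\sum_{i\ne j}g_{ij}\le n\bigl(1-\exp(-\eta/n)\bigr)\le\eta .
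\end{equation}
This proves that $\eta\ge0$. Moreover, if $\eta\to0$, then both means tend to
$1/\ell$, and so $g_{ij}\to1/\ell$ for all $i\ne j$.

Now let $M_N$ be the automorphism of $\disk$ that takes $\ee(h_N(\kappa_j))$ to
$\omega^j$ for $j=0,1,2$. We apply the above to $f=M_Nf_NM_N^{-1}$ and
$z_j=M_N(\ee(h_N(\kappa_j)))$, suppressing the index $N$. If $\ell=3$, then
\[
\left(\frac{|z_0-z_3|\,|z_1-z_2|}{|z_0-z_1|\,|z_2-z_3|}\right)^2
=\frac{g_{01}\,g_{23}}{g_{03}\,g_{12}}\to1,
\]
which gives $z_3\to-i$. Thus $z_j\to\omega^j$ for all $j$ in both cases. Since
$g_{ij}\to1/\ell$, we get $|f'(z_i)f'(z_j)|\to\ell^2$ for $i\ne j$. Therefore
$|f'(z_j)|\to\ell$ for all $j$.

For $w\in\ol\disk$, we can write
\[
\Bigl\langle\ph(w),\sum_jv_j\Bigr\rangle\prod_j(1-w\ol z_j)=A(w)-B(w)f(w),
\]
where $A$ and $B$ are polynomials of degree at most $\ell$, namely
\begin{align*}
A(w)&=\sum_j\frac{\ee((y_j-x_j)/2)}{\sqrt{|f'(z_j)|}}\prod_{i\ne j}(1-w\ol z_i),\\
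B(w)&=\sum_j\frac{\ee((y_j-x_j)/2)\,\ol z_{-j}}{\sqrt{|f'(z_j)|}}\prod_{i\ne j}(1-w\ol z_i).
\end{align*}
We have $\ee((y_j-x_j)/2)\to\omega^{-j}$, and
\[
\sum_j\frac{\omega^{-j}}{1-w\omega^{-j}}=\frac{nw^\ell}{1-w^n},\qquad
\sum_j\frac1{1-w\omega^{-j}}=\frac n{1-w^n}.
\]
Hence $A\to nw^\ell/\sqrt\ell$ and $B\to n/\sqrt\ell$. By \eqref{e:gram} and the
Cauchy--Schwarz inequality, there is an absolute constant $C$ such that, uniformly in $w\in\ol\disk$,
\begin{equation}\label{e:close}
|f(w)-w^\ell|\le o(1)+C\sqrt{\eta\,k(w,w)} .
\end{equation}

In the open disk, $k(w,w)\le1/(1-|w|^2)$, so $f\to w^\ell$ locally uniformly.
By Hurwitz's theorem, the unique fixed point $M_N(0)$ of $f$ in $\disk$ tends to
$0$. As $M_N(1)=1$, the maps $M_N$ converge to the identity, together with their
derivatives, on $\ol\disk$. This gives (1). It also shows that
$f_N\to w^\ell$ locally uniformly. Thus $\ell\ge2$ zeros of $f_N$ tend to $0$, and
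(2) follows from \eqref{e:der}. Finally, $k(w,w)=|f'(w)|$ on the circle, so (3) follows from
\eqref{e:close}.
\end{proof}

\subsection{The upper estimate}
Suppose that $d-\ell$ zeros of $f$ approach points $\ee(b_i)$ of the circle. Then the
lift $F$ approaches the function $\ell x$ plus a step function. The
next definition describes the limit position of an invariant set.

\begin{dfn}[Models]\label{d:model}
Let $E\supset K_\ell$ be an invariant set. A \emph{model} of $E$ consists of
numbers $b_1,\dots,b_{d-\ell}\in(0,1)$, called \emph{poles}, and a function
$H:E+\Z\to\R$. The poles may coincide, but must not be multiples of
$1/(\ell+1)$. Set
\[
\nu(x)=\sum_i\lfloor x-b_i+1\rfloor,\qquad D(t)=H(dt)-\ell H(t).
\]
We require that $H(t+1)=H(t)+1$, that $H(\kappa_j)=j/(\ell+1)$, and that
\begin{equation}\label{e:model}
\nu(H(t)-0)\le D(t)\le\nu(H(t)+0)\qquad\text{for all }t\in E .
\end{equation}
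A point $t\in E$ is a \emph{jump} if both inequalities in \eqref{e:model} are strict.
\end{dfn}

A point with $H(t)$ at a pole need not be a jump. This will be essential in
Section~\ref{ss:two}.

\begin{prop}\label{p:upper}
For every model of $E$, there are maps $f_\eps\in\B_d$, with lifts $F_\eps$ and markings
$h_\eps$, such that, as $\eps\to0$:
\begin{enumerate}
\item $\eta(f_\eps)=O(\eps)$;
\item $\max F_\eps'=O(1/\eps)$;
\item $F_\eps'(h_\eps(t))=O(1)$ for every $t\in E$ that is not a jump.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_i$ be the automorphism of $\disk$ that fixes $1$ and vanishes at
$(1-\eps)\ee(b_i)$. Let $\beta_i$ be its lift with $\beta_i(0)=0$. Set
$f_\eps=z^\ell\prod B_i$. Then $F=F_\eps$ is given by $F(x)=\ell x+\sum\beta_i(x)$.
Write $\|x\|$ for the distance from $x$ to $\Z$. The derivative $\beta_i'$ is a
Poisson kernel, so, with a constant $C$ that depends only on the poles,
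\begin{equation}\label{e:poisson}
0<\beta_i'(x)\le\frac{C\eps}{\eps^2+\|x-b_i\|^2},\qquad
\bigl|\beta_i(x)-\lfloor x-b_i+1\rfloor\bigr|\le\frac{C\eps}{\|x-b_i\|}.
\end{equation}
The second estimate is obtained by integrating the first one from $0$ to $x\in(b_i-1,b_i)$.
Claim (2) follows.

Put $\delta=\sqrt\eps$, and choose $A>0$ with $\ell A^2\ge(d-\ell)C$. Let
$x=H(t)$, where $t\in E+\Z$. For small $\eps$, the points $x\pm A\delta$ are at
distance at least $A\delta$ from the poles modulo $1$. By \eqref{e:poisson} and \eqref{e:model},
\[
F(x-A\delta)\le\ell x+\nu(x-0)\le H(dt)\le\ell x+\nu(x+0)\le F(x+A\delta).
\]
Thus $|F^{-1}(H(dt))-H(t)|\le A\delta$. The marking $h=h_\eps$ satisfies
$F^{-1}(h(dt))=h(t)$, and $F'\ge2$. Hence
$\max|h-H|\le A\delta+\frac12\max|h-H|$, that is, $|h-H|\le2A\delta$ on $E+\Z$.

If $H(t)$ is not a pole modulo $1$, then $F'(h(t))=\ell+O(\eps)$ by
\eqref{e:poisson}. This proves (1), and it proves (3) for such $t$. Suppose now that $H(t)$
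equals a pole $b$ modulo $1$, and that $t$ is not a jump. Then
$\sum\beta_i(h(t))=h(dt)-\ell h(t)$ is within $O(\delta)$ of $D(t)$, which is one of the two
one-sided limits of $\nu$ at $H(t)$. The terms with $b_i\ne b$ are within $O(\eps)$ of the
corresponding terms of $\nu$. The terms with $b_i=b$ are equal to each other,
and so each of them is within $O(\delta)$ of an integer. In other words, if $B=B_i$ with $b_i=b$, and
$z=\ee(h(t))$, then $B(z)=1+O(\delta)$.

Set $\alpha=B(0)$, so that $|\alpha|=1-\eps$. On the circle, we have
$|B'|=|1-\ol\alpha B|^2/(1-|\alpha|^2)$. At the point $1$, this identity and
\eqref{e:poisson} give $1-\ol\alpha=O(\eps)$. At the point $z$, the identity then gives
$|B'(z)|=O(\delta^2/\eps)=O(1)$. This completes the proof of (3).
\end{proof}

\subsection{Weighted lengths}
Given an invariant set $E\supset K_\ell$ and a large integer $N$, put
\[
\Psi_N(f)=N\eta(f)+L(E\sm K_\ell,f),\qquad
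\Phi_N(f)=\Psi_N(f)+\tfrac14\chi_\Leb(f),
\]
where $\Leb$ is the Lebesgue measure. All terms here are nonnegative. The function $\Phi_N$
is an increasing affine function of $\chi_{\mu^N}$, where $\mu^N$ is the invariant probability
measure proportional to
\[
N\sum_{t\in K_\ell}\delta_t+\sum_{t\in E\sm K_\ell}\delta_t+\tfrac14\Leb .
\]
The last term is included to make the support full. Proposition~\ref{p:upper}
with $\eps=1/N$ yields the following.

\begin{cor}\label{c:upper}
If $E$ has a model with $J$ jumps, then there are maps $g_N\in\B_d$ with
$\Phi_N(g_N)\le(J+\frac14)\log N+O(1)$. For every cycle $C\subset E$ without
jumps, we have $L(C,g_N)=O(1)$.
\end{cor}

\section{Length functions with several minima}\label{s:many}

Both remaining parts of the Main Theorem are proved by choosing a suitable set $E$.

\subsection{Two global minima}\label{ss:two}
Let $\ell=3$ and $d=2m+3$ with $m\ge1$. Recall that $s=1/(2(d-1))$, and set
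\[
v=\frac{2d-1}{2(d^2-1)},\qquad u=\frac12-s,\qquad w=\frac{d^2-d+1}{2(d^2-1)} .
\]
Then $s<v<u<w<\frac12$, and
\begin{equation}\label{e:uvw}
dv=w+\tfrac12,\qquad du=u+m+\tfrac12,\qquad dw=v+m+1 .
\end{equation}
Also, $ds=s+\frac12$ and $d(t+\frac12)=dt+m+\frac32$. Hence the set
\[
E=K_3\cup\{v,\,u,\,w,\,v+\tfrac12,\,u+\tfrac12,\,w+\tfrac12\}
\]
is invariant under both $\si$ and $t\mapsto t+\frac12$. For example, if $d=5$, then $E$ consists of
the fixed points $0$, $\frac12$ and the cycles $\{2,10\}/16$, $\{6,14\}/16$ and $\{3,15,11,7\}/16$.

\begin{lem}\label{l:onejump}
The set $E$ has a model with exactly one jump.
\end{lem}

\begin{proof}
Place $m$ poles at $\frac5{16}$ and $m$ poles at $\frac{15}{16}$. On $[0,1)$, the function $\nu$
equals $0$ before the first of these points, $m$ between them, and $2m$ after
the second one. Define $H$ by the middle rows of the following tables. The bottom rows
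are computed from \eqref{e:uvw}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
t&0&s&v&u&w\\ \hline
H(t)&0&\frac14&\frac5{16}&\frac5{16}&\frac7{16}\\
D(t)&0&0&0&m&m
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
t&\frac12&s+\frac12&v+\frac12&u+\frac12&w+\frac12\\ \hline
H(t)&\frac12&\frac34&\frac{13}{16}&\frac{15}{16}&\frac{15}{16}\\
D(t)&m&m&m&2m-\frac12&2m
\end{array}
\]
Condition \eqref{e:model} holds at all ten points, and the only jump is $u+\frac12$.
\end{proof}

Symmetric maps cannot do as well.

\begin{lem}\label{l:symlow}
For all large $N$, we have $\Phi_N\ge\frac32\log N$ on $\Sym$.
\end{lem}

\begin{proof}
Suppose that $\Phi_N(f_N)<\frac32\log N$ for some maps $f_N\in\Sym$ and a sequence of
values $N\to\infty$. Then $\eta(f_N)=O(N^{-1}\log N)$. By \eqref{e:sym}, the points $t$ and
$t+\frac12$ contribute equally to $\Phi_N$. Therefore
$F_N'(h_N(t))\le N^{3/4}$ for $t=v,u,w$, and Proposition~\ref{p:lower}(3)
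applies to these three points.

Pass to a subsequence along which $h_N$ converges
on $E+\Z$ to a function $H$. By \eqref{e:sym}, we have
$H(t+\frac12)=H(t)+\frac12$. By Proposition~\ref{p:lower}(1),
\[
\tfrac14\le H(v)\le H(u)\le H(w)\le\tfrac12 .
\]
By Proposition~\ref{p:lower}(3) and \eqref{e:uvw}, the following congruences hold modulo $1$:
\[
3H(u)\equiv H(u)+\tfrac12,\qquad 3H(v)\equiv H(w)+\tfrac12,\qquad 3H(w)\equiv H(v).
\]
The first one gives $H(u)=\frac14$, and hence $H(v)=\frac14$. The second one then gives
$H(w)=\frac14$. The third one becomes $\frac34\equiv\frac14$, a contradiction.
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of the Main Theorem]
By Lemma~\ref{l:onejump} and Corollary~\ref{c:upper}, we have
$\Phi_N(g_N)\le\frac54\log N+O(1)$. In view of Lemma~\ref{l:symlow}, we can fix $N$
so large that the measure $\mu=\mu^N$ and the map $g=g_N$ satisfy
\[
\chi_\mu(g)<\inf_\Sym\chi_\mu .
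\]
The measure $\mu$ has full support and is invariant under $t\mapsto t+\frac12$. By
Lemma~\ref{l:approx}, there are binding cycles $C_n=C_n+\frac12$ such that
$\mu_n=\mu_{C_n}$ converges to $\mu$. By Lemma~\ref{l:proper}, there is a compact set
$\Sym_0\subset\Sym$ such that $\chi_{\mu_n}>\chi_\mu(g)+1$ on $\Sym\sm\Sym_0$ for
all large $n$. On $\Sym_0\cup\{g\}$, the functions $\chi_{\mu_n}$ converge to
$\chi_\mu$ uniformly. Therefore, for large $n$, the cycle $C=C_n$ satisfies
\[
L(C,g)<\inf_{\Sym}L(C,\cdot).
\]
By part (1) of the Main Theorem, the function $L(C,\cdot)$ attains its minimum at some $f\in\B_d$,
and this map is not symmetric. So $f^c\ne f$ for $c=\frac12$. By \eqref{e:rot}, we have
$L(C,f^c)=L(C,f)$, and $f^c$ is another point of minimum.
\end{proof}

\subsection{Many local minima}
Now let $\ell=2$ and $d\ge3$. For $k\ge3$ and $\theta\in\{1,d-1\}$, consider the
cycle
\[
t_j=\frac{\theta\,d^{\,j}}{d^k-1},\qquad j=0,\dots,k-1 .
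\]
Denote it by $A_k$ if $\theta=1$, and by $A_k'$ if $\theta=d-1$. We call $t_{k-1}$
its \emph{last point}. We have $dt_j=t_{j+1}$ for $j<k-1$, and
$dt_{k-1}=t_0+\theta$. Moreover,
\[
0<t_0<\dots<t_{k-2}<\kappa_1<t_{k-1}<\kappa_2 ,
\]
so these cycles are simple. The last point of $A_k$ is less than $\frac12$, and
the last point of $A_k'$ is greater than $\frac12$. Put
$\xi_k=2^{k-1}/(2^k-1)$. These numbers lie in $(\frac12,\frac47]$ and are pairwise distinct.

Fix $r\ge1$, let $I=\{3,\dots,r+2\}$, and set
$E=K_2\cup\bigcup_{k\in I}(A_k\cup A_k')$.

\begin{lem}\label{l:models}
For every $k\in I$, the set $E$ has a model with $r-1$ jumps, none of which lies
in $A_k\cup A_k'$.
\end{lem}

\begin{proof}
Place all $d-2$ poles at $b=\xi_k$. The values of $D$ at $\kappa_0,\kappa_1,\kappa_2$
are $0,0,d-2$, in agreement with \eqref{e:model}. On the cycles of period $i\in I$, set
$H(t_j)=2^{\,j-i+1}x$, where $x=\min(\xi_i,b)$ for $A_i$, and $x=\max(\xi_i,b)$
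for $A_i'$. At the points other than the last one, $0<H<b$ and $D=0$, as required. At the last point,
$H=x$ and $D=\theta-x/\xi_i$.

Consider the last point of $A_i$. If $\xi_i\le b$, then $D=0=\nu(x-0)$, and there is no jump. If $\xi_i>b$, then
$x=b$ and $0<D<1$, which is a jump. Consider the last point of $A_i'$. If $\xi_i\ge b$, then
$D=d-2=\nu(x+0)$, and there is no jump. If $\xi_i<b$, then $x=b$ and $d-3<D<d-2$, which is a
jump. Thus there is one jump for each $i\ne k$, and there are none for $i=k$.
\end{proof}

Call a cycle $C$ \emph{short} for $f$ if $L(C,f)<(1-\frac1{4r})\log N$. Let $U_k\subset\B_d$ be
the open set of maps for which both $A_k$ and $A_k'$ are short. Set
\[
\Lambda=(r-\tfrac12)\log N,\qquad T=\{f\in\B_d\mid\Psi_N(f)\le\Lambda\}.
\]
The sets $U_k$ and $T$ depend on $N$.

\begin{lem}\label{l:split}
For all large $N$, the set $T$ is the disjoint union of the sets $T\cap U_k$, $k\in I$.
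\end{lem}

\begin{proof}
Since $r(1-\frac1{4r})>r-\frac12$, for any $f\in T$ at most $r-1$ of the cycles $A_k$, $A_k'$ are not
short. Hence the sets $U_k$ cover $T$.

Suppose that, for a sequence of values $N\to\infty$, there are maps
$f_N\in T\cap U_k\cap U_i$ with fixed $k\ne i$. Then $\eta(f_N)=O(N^{-1}\log N)$,
and Proposition~\ref{p:lower}(3) applies to all points of the cycles
$A_k,A_k',A_i,A_i'$. Let $H$ be a limit of $h_N$ on $E+\Z$ along a subsequence. On
$A_k$ and on $A_k'$, Proposition~\ref{p:lower}(1) gives $H(t_j)\in[0,\frac13]$ for $j<k-1$, and
$H(t_{k-1})\in[\frac13,\frac23]$. So the congruences $H(dt)\equiv2H(t)$ mean that
\[
H(t_{j+1})=2H(t_j)\quad(j<k-1),\qquad H(t_0)=2H(t_{k-1})-1 .
\]
Thus $H$ equals $\xi_k$ at the last points of $A_k$ and $A_k'$. Similarly, $H$ equals $\xi_i$ at
the last points of $A_i$ and $A_i'$. The function $H$ is nondecreasing. The last point of
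$A_k$ precedes that of $A_i'$, and the last point of $A_i$ precedes that of $A_k'$. Hence
$\xi_k\le\xi_i\le\xi_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of part \textup{(3)} of the Main Theorem]
Fix a large $N$, and set $\Omega_k=\{\Phi_N<\Lambda\}\cap U_k$. By
Lemma~\ref{l:models} and Corollary~\ref{c:upper}, each of these open sets contains some
map $p_k$. By Lemma~\ref{l:split}, their closures are pairwise disjoint, and
$\Phi_N=\Lambda$ on their boundaries. On $T$, we have $\eta\le\Lambda/N$. So, by
Proposition~\ref{p:lower}(2), all maps in $T$ satisfy $F'\ge\frac32$ if $N$ is large enough. By
Lemma~\ref{l:proper} applied to the Lebesgue measure, the sets $\ol\Omega_k$ are compact.

It follows that there is a number $\lambda$ such that $\chi_{\mu^N}<\lambda$ at all points
$p_k$, and $\chi_{\mu^N}>\lambda$ on the boundaries of all sets $\Omega_k$. By
Lemma~\ref{l:approx} and the uniform convergence on compact sets, the same is true for
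$\chi_{\mu_C}$, where $C$ is some binding cycle. Then each $\Omega_k$ contains a compact
component of the set $\{L(C,\cdot)\le\lambda|C|\}$ in which $L(C,\cdot)$ attains its minimum over $\Omega_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:convex}]
Take $r=2$ in the previous proof. The maps $p_3$ and $p_4$ belong to $T$. By Lemma~\ref{l:split},
every path joining them leaves $T$. Hence $\Psi_N$ is not convex along this path. Up to an
additive constant, $\Psi_N$ is a positive linear combination of lengths of simple
cycles, and the claim follows.
\end{proof}

\section{Short cycles of quasi-Blaschke products}\label{s:short}

A cycle in the Julia set of a quasi-Blaschke product is \emph{simple} if the map preserves its
circular order on this Jordan curve. Its \emph{length} is the logarithm of the modulus of its
multiplier. To prove Theorem~\ref{t:short}, we use the family
\[
P_c(z)=z^{d-1}(z+c),\qquad d\ge3 .
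\]
Let $\Hc$ be the set of all $c$ for which the free critical point lies in the
immediate basin of $0$. The following facts can be found in
\cite[Section 1]{roe07}; see also \cite{gm93, mil06}.

\begin{enumerate}
\item[(a)] The set $\Hc$ is a bounded simply connected domain containing $0$. For
$c\in\Hc$, the Julia set of $P_c$ is a Jordan curve, so $P_c$ is a
quasi-Blaschke product. For $c\in\Hc$ and a periodic angle $t$, the landing point $z_t(c)\ne0$ of the
external ray of angle $t$ depends continuously on $c$. Distinct angles give distinct points, and all periodic
points of the Julia set arise in this way.
\item[(b)] For $c\in\partial\Hc$, the Julia set is connected, and $P_c$ is conformally
conjugate to $z^{d-1}$ on the immediate basin of $0$. Every periodic internal ray of this
basin lands at a repelling or parabolic point, and distinct internal rays land at distinct
points. Every repelling or parabolic periodic point is the landing point of a periodic external ray.
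\item[(c)] If a smooth periodic ray, internal or external, lands at a repelling
point, then the same is true for all nearby parameters. The ray together with its landing point
moves continuously.
\end{enumerate}

For $c\ne0$, the inverse B\"ottcher coordinate at $0$ has the form
$\psi(\zeta)=\rho\zeta+\cdots$, where $\rho^{d-2}=1/c$. The angles of internal rays depend on the
choice of $\rho$.

\begin{lem}\label{l:parab}
Let $\theta$ be a periodic point of $\si_{d-1}$. For some $c\in\partial\Hc$ and some choice
of $\rho$, the internal ray of angle $\theta$ lands at a parabolic point.
\end{lem}

\begin{proof}
Assume the contrary. By (b), (c) and compactness, there is a neighborhood $V\not\ni 0$ of
$\partial\Hc$ such that, for $c\in V$ and for every choice of $\rho$, this ray is smooth,
lands at a repelling point, and moves continuously with $\rho$. Choose a loop in $\Hc\cap V$ that winds once around $0$, and let $c$
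traverse it $d-2$ times. Then $\rho$ describes a closed loop with winding number $-1$. For a small
$\tau>0$, the point $\psi(\tau\ee(\theta))$ also winds $-1$ times around $0$. Sliding along the ray gives
a homotopy in $\C\sm\{0\}$ between the loop described by this point and the loop described by the
landing point. By continuity, the landing point equals $z_t(c)$ for a fixed angle $t$. The function $z_t$ is
continuous and does not vanish on the simply connected domain $\Hc$. So the latter loop has winding number $0$, a
contradiction.
\end{proof}

Theorem~\ref{t:short} is a special case of the next statement.

\begin{thm}\label{t:pattern}
For every cycle $C'$ of $\si_{d-1}$, there is a cycle $C$ of $\si_d$ that is conjugate to $C'$ by
a bijection preserving the circular order and has the following property. The length of the cycle
$\{z_t(c)\mid t\in C\}$ of $P_c$ takes arbitrarily small values as $c$ ranges over $\Hc$.
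\end{thm}

\begin{proof}
Let $q$ be the period of $C'$, and let $\theta\in C'$. By Lemma~\ref{l:parab}, for some
$c_*\in\partial\Hc$, the internal ray of angle $\theta$ lands at a parabolic point $z_*$. By (b), this point has
period $q$, and a periodic external ray of some angle $t$ lands at it. The map $P_{c_*}^q$
preserves the circular order of the rays landing at $z_*$ and fixes the internal one. Hence it fixes
the external ray too, and $t$ has period $q$. Let $C$ be the cycle of $t$. The two rays and $z_*$ form an arc
from $0$ to $\infty$. The $q$ images of this arc are disjoint except for their endpoints, so they have the same circular
order at $0$ and at $\infty$. This gives the conjugacy between $C'$ and $C$.

Let $c_n\to c_*$ with $c_n\in\Hc$. We may assume that $z_t(c_n)$ converges to a fixed point $z'$ of
$P_{c_*}^q$. Suppose that $z'$ is repelling. By (b), a periodic external ray of some angle $t'$ lands at $z'$. By (c), the
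points $z_{t'}(c_n)$ are the continuations of $z'$ for large $n$. The continuation is the only fixed point of
$P_{c_n}^q$ near $z'$, so $z_{t'}(c_n)=z_t(c_n)$. By (a), we have $t'=t$. Then $z'=z_*$, which is impossible as $z_*$ is parabolic.
Thus $z'$ is not repelling. Therefore the moduli of the multipliers of the repelling points $z_t(c_n)$ tend to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:short}]
Let $C'$ be the cycle of the angle whose expansion in base $d-1$ is periodic with period $0011$. In
increasing order, its points have periods $0011$, $0110$, $1001$, $1100$. They are permuted as
$1\mapsto2\mapsto4\mapsto3\mapsto1$, which is not a rotation. Hence the cycle $C$ given by
Theorem~\ref{t:pattern} is not simple.
\end{proof}

\end{document}
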